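\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=100pt]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{A short proof of uniqueness for a constrained Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Selection-mutation models with small variance lead to a Hamilton-Jacobi equation with an unknown multiplier $I(t)$, which keeps the minimum of the solution at zero. Calvez and Lam proved that there is at most one multiplier of bounded variation if the Hamiltonian is convex in the momentum and decreasing in $I$. We give a short, self-contained proof of their theorem, by showing that a weighted primitive of the difference of two multipliers cannot have a positive maximum. The argument is global in time and differentiates no $BV$ function. As a complement, we show that every bounded multiplier has bounded variation.
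\end{abstract}

\section{Introduction}

This note concerns the pairs $(u,I)$ that solve
\begin{equation}\label{eq:HJ}
\begin{cases}
\partial_t u+H(I(t),x,d_xu)=0\,, & t\in(0,T)\,,\ x\in\R^d,\\
\min_{x\in\R^d}u(t,x)=0\,, & t\in(0,T)\,,\\
u(0,x)=g(x)\,, & x\in\R^d.
\end{cases}
\end{equation}
The scalar function $I$ enters only as the multiplier of the constraint, and it may jump. Calvez and Lam \cite{CL} showed that the constraint nevertheless determines it. Our aim is a simpler proof of this fact.

\subsection{Motivation and previous works}

Consider a population structured by a trait $x$, whose growth rate $R(I,x)$ decreases with a weighted total size $I$. When mutations are small, the logarithm of its density is described by \eqref{eq:HJ} with $H=R(I,x)+|p|^2$, and the population concentrates on the zeros of $u$ \cite{DJMP,PB,BMP}. This limit is obtained by compactness, so uniqueness is needed to identify it.

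Perthame and Barles \cite{PB} proved uniqueness for growth rates of separable form. Mirrahimi and Roquejoffre \cite{MR} proved it under concavity assumptions that make the solution classical, and Kim \cite{Kim} treated a class of one-dimensional problems. The theorem of \cite{CL} requires neither separability nor concavity, and it allows $I$ to be discontinuous.

Later, Lam, Lou and Perthame \cite[Proposition C.1]{LLP} obtained a variant for a quadratic Hamiltonian on an interval, and Gaudeul and Hivert \cite{GH} used the theorem to prove the convergence of numerical schemes. We know of no proof of the general statement other than the one in \cite{CL}.

\subsection{Assumptions and main result}

The setting is that of \cite{CL}. The Hamiltonian $H:\R\times\R^d\times\R^d\to\R$ is of class $\mathcal C^2$ and super-linear in $p$, with $d^2_{p,p}H>0$. The Lagrangian
\[
L(I,x,v)=\sup_{p\in\R^d}\{p\cdot v-H(I,x,p)\}
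\]
is then $\mathcal C^2$ as well. The maps $d_vL(I,x,\cdot)$ and $d_pH(I,x,\cdot)$ are inverse to each other, and $\partial_IL=-\partial_IH$ at corresponding points. We assume the following, where {\rm (L3)} and {\rm (L4)} are required on each bounded range $|I|<J$, with data that may depend on $J$.
\begin{description}
\item[(L1):] $d^2_{v,v}L>0$.
\item[(L2):] $\partial_IL>0$.
\item[(L3):] $L(I,x,v)\ge\Theta(|v|)-C_\Theta$ for a constant $C_\Theta$ and a function $\Theta\ge0$ such that $\Theta(r)/r\to+\infty$ as $r\to+\infty$.
\item[(L4):] For each $K$ there are $\alpha,\beta>0$ such that $|d_xL|\le\alpha+\beta L$ whenever $|x|<K$.
\item[(G):] $g:\R^d\to\R$ is lower semi-continuous, $\min g=0$, and $g(x)\to+\infty$ as $|x|\to\infty$.
\end{description}

For a bounded measurable function $I$ and an absolutely continuous curve $\gamma$, define the action and the \emph{variational solution} by
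\[
A_I(t,\gamma)=g(\gamma(0))+\int_0^tL(I(s),\gamma(s),\dot\gamma(s))\,ds\,,\qquad
V(t,x)=\inf_{\gamma(t)=x}A_I(t,\gamma)\,.
\]
The constraint $\min V(t,\cdot)=0$ gives
\begin{equation}\label{eq:constraint}
\inf_\gamma A_I(t,\gamma)=0\qquad\text{for all }t\in(0,T)\,,
\end{equation}
where both ends of $\gamma$ are free. We call $I$ a \emph{multiplier} if \eqref{eq:constraint} holds.

\begin{theorem}[Calvez and Lam]\label{th:main}
Assume {\rm (L1)}--{\rm (L4)} and {\rm (G)}. If $I_1,I_2\in BV(0,T)$ are multipliers, then $I_1=I_2$ almost everywhere, and the corresponding variational solutions are equal.
\end{theorem}

This is \cite[Theorem 1]{CL}, without the assumptions made there that $g$ is locally Lipschitz and that $I_1,I_2\ge0$. The identification of $V$ with the viscosity solution is a separate, auxiliary statement \cite[Theorem 2]{CL}, which we neither use nor reprove.

Sections \ref{sec:curves} and \ref{sec:proof} contain the whole proof of Theorem \ref{th:main}. Section \ref{sec:BV} is not needed for it, and establishes the following complement, which we have not found in the literature.

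\begin{theorem}\label{th:BV}
Assume {\rm (L1)}--{\rm (L4)} and {\rm (G)}. If $I\in L^\infty(0,T)$ is a multiplier, then for some constant $\sigma$ the function $I(t)+\sigma t$ agrees almost everywhere with a non-decreasing function. Hence $I\in BV(0,T)$, and Theorem \ref{th:main} holds for all bounded measurable multipliers.
\end{theorem}

\subsection{Comparison with the original proof}

We keep the starting point of \cite{CL}. A curve that is optimal for $I_2$ is a competitor for $I_1$, which gives
\[
\int_0^t\phi_t(s)\,(I_2-I_1)(s)\,ds\le0
\]
for a positive kernel $\phi_t$. Nothing is known about the dependence of $\phi_t$ on $t$. Expressing the velocity through a Lipschitz momentum, and working with a primitive of $I_2-I_1$, are also ideas from \cite{CL}.

Calvez and Lam go on to estimate the velocities in $BV$ and to show, with the $BV$ chain rule, that the variation of $\phi_t$ vanishes as $t\to0$. They integrate by parts against the measure $d\phi_t$, and combine two opposite inequalities into a contraction on a short interval. They also restart the problem at the first time where the multipliers differ, which requires the solution at that time to be an admissible initial datum.

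We replace these steps by one observation: \emph{a single weight, independent of $t$, makes all the kernels $\phi_t$ non-decreasing.} It is then enough to use one inequality, at one time, namely a maximum point of the weighted primitive of $I_2-I_1$.

The study of the minimizers is also shorter, because we leave their final point free. The momentum then vanishes at the final time and is bounded directly by {\rm (L4)}. This removes the coercivity lemmas for $d_vL$ and for $V$, the estimate of the mean velocity, and the mollification at Lebesgue points \cite[Lemmas 5--7]{CL}. No property of $V$ is used beyond \eqref{eq:constraint}.

\section{Minimizing curves with a free endpoint}\label{sec:curves}

The following lemma is the classical argument of Tonelli and Morrey (see for instance \cite{Clarke}), which is especially short when an endpoint is free. We prove it in full.

\begin{lemma}\label{lem}
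Let $I$ be a bounded multiplier. There is a constant $C$ such that, for every $t\in(0,T)$, there are $C$-Lipschitz maps $\gamma,p:[0,t]\to\R^d$, bounded by $C$, with
\[
A_I(t,\gamma)=0\,,\qquad \dot\gamma=d_pH(I,\gamma,p)\ \text{ a.e.}\,,\qquad p(t)=0\,.
\]
\end{lemma}

\begin{proof}
\textbf{Step \#1: Existence of a minimizer.}
By {\rm (L3)}, the curves with $A_I(t,\gamma)\le1$ have equi-integrable derivatives, and $g(\gamma(0))+\int_0^t|\dot\gamma|$ is bounded on them independently of $t$. By {\rm (G)} they satisfy $|\gamma|<K$, with $K$ independent of $t$. By the Arzel\`a--Ascoli and Dunford--Pettis theorems, some minimizing sequence converges uniformly while its derivatives converge weakly in $L^1$. The action is lower semi-continuous for this convergence, because
\[
\int_0^tL(I,\gamma,\dot\gamma)\,ds=\sup_{q\in L^\infty}\int_0^t\big(q\cdot\dot\gamma-H(I,\gamma,q)\big)\,ds
\]
is a supremum of continuous functionals. (To approach the supremum, take $q=d_vL(I,\gamma,\dot\gamma)\mathbf 1_{\{|\dot\gamma|\le k\}}$ with $k\to\infty$.) So the limit $\gamma$ satisfies $A_I(t,\gamma)=0$.

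\medskip
\noindent\textbf{Step \#2: The momentum.}
Take $\alpha,\beta$ from {\rm (L4)} for the radius $K+1$. Since $\int_0^tL(I,\gamma,\dot\gamma)\,ds=-g(\gamma(0))\le0$, the function
\[
p(s)=-\int_s^td_xL(I,\gamma,\dot\gamma)\,ds'
\]
is well defined and bounded by $\alpha T$. Moreover, {\rm (L4)} and Gronwall's lemma along a segment give
\begin{equation}\label{eq:dom}
|d_xL(I,\gamma+y,\dot\gamma)|\le e^{\beta}\big(\alpha+\beta L(I,\gamma,\dot\gamma)\big)\in L^1(0,t)\qquad\text{for }|y|\le1\,.
\end{equation}

Fix $k$, and let $\eta$ be any Lipschitz curve with $\eta(0)=0$ and $\dot\eta=0$ on $\{|\dot\gamma|>k\}$. We may differentiate $A_I(t,\gamma+\epsilon\eta)$ at $\epsilon=0$ under the integral sign. Indeed, on $\{|\dot\gamma|\le k\}$ the arguments of $L$ stay bounded, and elsewhere only the position varies and \eqref{eq:dom} applies. Minimality and $\eta(0)=p(t)=0$ yield
\[
0=\int_0^t\big(d_xL\cdot\eta+d_vL\cdot\dot\eta\big)\,ds=\int_0^t\big(d_vL-p\big)\cdot\dot\eta\,ds\,.
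\]
As $k$ and $\eta$ are arbitrary, $d_vL(I,\gamma,\dot\gamma)=p$ almost everywhere, that is, $\dot\gamma=d_pH(I,\gamma,p)$. Since $I$, $\gamma$ and $p$ are bounded independently of $t$, so is $\dot\gamma$, and then so is $\dot p=d_xL(I,\gamma,\dot\gamma)$.
\end{proof}

\section{Uniqueness of the multiplier (proof of Theorem \ref{th:main})}\label{sec:proof}

Choose representatives of $I_1,I_2$ with finite pointwise variation on $[0,T]$. Let $J$ bound them both, let $C$ be a constant of Lemma \ref{lem} valid for both, and set
\[
N(s)=s+\Var_{[0,s]}I_1+\Var_{[0,s]}I_2\,.
\]

\noindent\textbf{Step \#1: One weight makes every kernel monotone.}
The function
\[
\Phi(a,b,x,q)=\int_0^1\partial_IL\big((1-\theta)a+\theta b,\,x,\,d_pH(b,x,q)\big)\,d\theta
\]
is $\mathcal C^1$, and positive by {\rm (L2)}. Hence $\log\Phi$ is Lipschitz on the compact convex set $Q=\{|a|,|b|\le J,\ |x|,|q|\le C\}$.

Given $t\in(0,T)$, take $(\gamma,p)$ from Lemma \ref{lem} applied to $I_2$, and put $\phi_t=\Phi(I_1,I_2,\gamma,p)$. Since $\dot\gamma=d_pH(I_2,\gamma,p)$ and $A_{I_2}(t,\gamma)=0\le A_{I_1}(t,\gamma)$, we have
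\begin{equation}\label{eq:test}
\int_0^t\phi_t\,(I_2-I_1)\,ds=A_{I_2}(t,\gamma)-A_{I_1}(t,\gamma)\le0\,.
\end{equation}
Between two times $s<s'$, each of $I_1,I_2,\gamma,p$ changes by at most $(1+C)(N(s')-N(s))$. So there is a constant $\kappa$, depending only on $\Phi$, $J$ and $C$, such that
\[
|\log\phi_t(s')-\log\phi_t(s)|\le\kappa\,\big(N(s')-N(s)\big)\,,\qquad 0\le s<s'\le t\,.
\]
Therefore $\psi_t=e^{\kappa N}\phi_t$ is positive and non-decreasing on $[0,t]$.

\medskip
\noindent\textbf{Step \#2: The maximum principle.}
Define
\[
W(t)=\int_0^te^{-\kappa N(s)}\big(I_2(s)-I_1(s)\big)\,ds\,,
\]
so that \eqref{eq:test} reads $\int_0^t\psi_t\,W'\,ds\le0$. Suppose that $W(\tau)>0$ for some $\tau\in(0,T)$, and let $t\in(0,\tau]$ maximize $W$ over $[0,\tau]$. For $c>0$, the set $\{\psi_t>c\}$ is an interval with endpoints $s_c$ and $t$, where we put $s_c=t$ if it is empty. We have $s_c=0$ for $c<\psi_t(0)$, and $W(s_c)\le W(t)$ for all $c$. By Fubini's theorem,
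\begin{equation}\label{eq:abel}
0\ge\int_0^t\psi_t\,W'\,ds=\int_0^\infty\big(W(t)-W(s_c)\big)\,dc\ge\psi_t(0)\,W(t)>0\,,
\end{equation}
which is absurd. Thus $W\le0$.

Exchanging $I_1$ and $I_2$ leaves $N$ and $\kappa$ unchanged and turns $W$ into $-W$. Hence $W\equiv0$, and $I_1=I_2$ almost everywhere. The two actions then coincide, and with them the variational solutions. \qed

\begin{remark}
The lower bound in \eqref{eq:abel} is the classical inequality of Abel and Bonnet that underlies the second mean value theorem. It also gives stability. If $I_1,I_2$ are multipliers for two initial data $g_1,g_2$ satisfying {\rm (G)}, the bound $0$ in \eqref{eq:test} becomes $\|g_1-g_2\|_\infty$, and we obtain $\sup|W|\le\|g_1-g_2\|_\infty/\min_Q\Phi$.
\end{remark}

\section{Bounded multipliers have bounded variation (proof of Theorem \ref{th:BV})}\label{sec:BV}

Calvez and Lam \cite[Section 4]{CL} prove that a $BV$ multiplier is non-decreasing if $d_pH(I,x,0)=0$, by prolonging a minimizer beyond its final time. Step \#1 below adapts their idea. A one-sided Lipschitz bound for a discretized multiplier appears in \cite{GH}.

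Let $|I|\le J$, let $E\subset(0,T)$ be the set of Lebesgue points of $I$, and let $C$ be as in Lemma \ref{lem}. Set
\[
f_x(a)=L\big(a,x,d_pH(a,x,0)\big)=-H(a,x,0)\,.
\]
By {\rm (L2)}, there are $\lambda,\Lambda>0$ with $\lambda\le f_x'(a)\le\Lambda$ for $|a|\le J$ and $|x|\le C$.

\medskip
\noindent\textbf{Step \#1: An averaged inequality.}
Let $t\in E$, take $(\gamma,p)$ from Lemma \ref{lem}, and put $x=\gamma(t)$. Prolong $\gamma$ by $\dot\gamma(s)=d_pH(I(s),x,0)$ for $s>t$. Since $p(t)=0$, both $\gamma(s)-x$ and $\dot\gamma(s)-d_pH(I(s),x,0)$ are $O(|s-t|)$ on either side of $t$. Hence
\[
\big|L(I(s),\gamma(s),\dot\gamma(s))-f_x(I(s))\big|\le2C_1|s-t|\qquad\text{for a.e. }s\in(0,T)\,,
\]
with $C_1$ independent of $t$. The function $s\mapsto A_I(s,\gamma)$ is non-negative and vanishes at $t$. Its left difference quotients at $t$ give $f_x(I(t))\le0$, and its value at $b\in(t,T)$ gives $\int_t^bf_x(I(s))\,ds\ge-C_1(b-t)^2$. Thus
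\begin{equation}\label{eq:average}
\frac1{b-t}\int_t^b\big[f_x(I(s))-f_x(I(t))\big]\,ds\ge-C_1(b-t)\,.
\end{equation}

\noindent\textbf{Step \#2: Conclusion.}
Let $\sigma=2(C_1+1)/\lambda$ and $F(s)=I(s)+\sigma s$. Fix $b\in E$ and let $S=\sup_{E\cap(0,b)}F$. For $t<s$ in $E\cap(0,b)$ we have
\[
I(s)-I(t)=(S-F(t))-(S-F(s))-\sigma(s-t)\,,
\]
where the three quantities in parentheses are non-negative. By the mean value theorem,
\[
f_x(I(s))-f_x(I(t))\le\Lambda(S-F(t))-\lambda(S-F(s))-\lambda\sigma(s-t)\,.
\]
Averaging over $s\in(t,b)$ and using \eqref{eq:average}, we find
\[
(b-t)+\frac{\lambda}{b-t}\int_t^b(S-F(s))\,ds\le\Lambda\,(S-F(t))\,.
\]
Choose $t=t_n\in E\cap(0,b)$ with $F(t_n)\to S$. Both terms on the left are non-negative, so both tend to zero. The first gives $t_n\to b$. The second then gives $F(b)=S$, because $b$ is a Lebesgue point. Hence $F$ is non-decreasing on $E$, which has full measure. \qed

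\end{document}
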